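\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
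\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Modularity of rank one $\tau$-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q\geq 4$, we determine which rank one $\tau$-sheaves over $\FF_q(\theta)$ come from Drinfeld cusp forms. The Hecke eigensystems of cusp forms, of all weights and levels taken together, are exactly the functions $\qfrak\mapsto\qfrak\cdot\qfrak(x_1)\cdots\qfrak(x_r)$, where $x_1,\dots,x_r$ are arbitrary elements integral over $\FF_q[\theta]$. Such a function occurs in weight $3$, or more generally in weight $p^a+2$, if and only if it satisfies the Ramanujan bound for that weight. In particular, every finite extension of $\FF_q(\theta)$ is the Hecke field of a double cuspidal eigenform. For $q=2,3$ we obtain modularity after the quadratic extension of the constant field.

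The eigenforms are built from the Cartier operator and the resultant of two polynomials. Their level encodes a linear recurrence attached to the $x_j$ in the base $q$ digits of the exponents of a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Set-up}
Fix a power $q$ of a prime $p$, and put $A:=\FF_q[\theta]$, $K:=\FF_q(\theta)$ and $K_\infty:=\FF_q((1/\theta))$. We work in the completed algebraic closure $\CC$ of $K_\infty$, where $|\theta|=q$. The algebraic closure of $K$ in $\CC$ is $\overline K$, and $\Omega:=\CC\setminus K_\infty$. The letter $\qfrak$ always stands for a monic irreducible of $A$, and ``almost all'' means all but finitely many.

\subsubsection{Cusp forms and Hecke operators}
Our conventions are those of Perkins \cite{Per}. For $\gamma=\smat abcd\in\GL_2(K)$ we set
\[(f|_k^l[\gamma])(z):=(\det\gamma)^l(cz+d)^{-k}f(\gamma z).\]
For a non-constant monic $\mfrak\in A$, the group $\Gamma_1(\mfrak)$ consists of the matrices in $\GL_2(A)$ with bottom row congruent to $(0,1)$ modulo $\mfrak$. Its space of Drinfeld cusp forms of weight $k\geq2$ and type $l$ is $S_k^l(\Gamma_1(\mfrak))$. A cusp form is \emph{double cuspidal} if its expansion at each cusp vanishes to order at least two. For $\qfrak\nmid\mfrak$,
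\begin{equation}\label{heckedef}
T_\qfrak f:=\qfrak^{k-1}\Big(\sum_{|\beta|<|\qfrak|}f|_k^1\big[\smat1\beta0\qfrak\big]+f|_k^1\big[\smat{\mu\qfrak}{\nu}{\mfrak\qfrak}{\qfrak}\big]\Big),
\end{equation}
where $\beta,\mu,\nu\in A$ and $\mu\qfrak-\nu\mfrak=1$.

\begin{definition}
A family $(\lambda_\qfrak)$ in $\CC$ is \emph{modular of weight $k$} if, for some $l$ and $\mfrak$, there is a non-zero $f\in S_k^l(\Gamma_1(\mfrak))$ with $T_\qfrak f=\lambda_\qfrak f$ for almost all $\qfrak$.
\end{definition}

\subsubsection{Characters}
For a tuple $\bx=(x_1,\dots,x_r)$ in $\CC$, with $r\geq 0$ and repetitions allowed, define
\[\chi_\bx(a):=a(x_1)\cdots a(x_r),\qquad a\in A.\]
Taking the $x_j$ algebraic over $\FF_q$ gives the $\CC$-valued Dirichlet characters, and taking them all equal to $\theta$ gives $a\mapsto a^r$. We call $\bx$ \emph{integral} if each $x_j$ is integral over $A$. Its \emph{size} is then
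\[\|\bx\|:=\max_{\sigma\in\Aut(\overline K/K)}\ \prod_{j=1}^r\max(1,|\sigma x_j|).\]
We will use several times that, for any valuation $|\cdot|_v$ of $\CC$ and any $x\in\CC$,
\begin{equation}\label{valeq}
|\qfrak(x)|_v=\max(1,|x|_v)^{\deg\qfrak}\quad\text{for all but at most one }\qfrak.
\end{equation}

\subsubsection{Rank one $\tau$-sheaves}\label{tausect}
To keep the base apart from the coefficients, we write the base field as $\FF_q(X)$, with $X$ an indeterminate over $\CC$. Let $B$ be the integral closure of $A$ in a finite extension of $K$. By a \emph{rank one $\tau$-sheaf} we mean a free $\FF_q(X)\otimes_{\FF_q}B$-module of rank one with a non-zero $B$-linear endomorphism $\tau$ which is semilinear for $X\mapsto X^q$. Thus $\tau$ multiplies a basis vector by some $\Theta(X)\in\FF_q(X)\otimes B$. For almost all $\qfrak$ the local $L$-factor is $(1-\lambda_\qfrak u)^{-1}$, where
\[\lambda_\qfrak=\prod_{\qfrak(\zeta)=0}\Theta(\zeta).\]
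The \emph{sign} of the $\tau$-sheaf is the element $c\in B$ such that $\Theta$ has leading term $c\cdot(-X)^i$ at $X=\infty$. Following Goss \cite{Gos}, we call the $\tau$-sheaf \emph{modular} if $(\qfrak^j\lambda_\qfrak)$ is modular of some weight for some integer $j$.

For instance, the Drinfeld module $\theta\mapsto X+\beta(X)\tau$ has $\Theta=(\theta-X)/\beta(X)$. These are very special $\tau$-sheaves. In general the zeros of $\Theta$ are arbitrary algebraic functions of $\theta$.

\subsection{The modularity problem}
B\"ockle \cite{Bo1} attached a rank one $\tau$-sheaf to each cuspidal eigenform, and he later showed that the eigenvalues are the values of an algebraic Hecke character \cite{Bo2}. In his account of this theory, Goss \cite{Gos} raised the problem of classifying the $L$-functions which arise, pointed to the lack of any converse theorem, and asked in particular about Drinfeld modules of rank one.

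Perkins \cite{Per} treated Drinfeld modules by twisting known eigenforms, among them Petrov's forms with $A$-expansions \cite{Pet}. This yields powers of $\qfrak$ times Dirichlet characters. Beyond these, eigenvalues have been found by computing inside a given space, as in \cite{LM} and \cite{BGP}. We know of no earlier method which starts from a system such as $\qfrak\cdot\qfrak(\theta^3+\theta+1)$ and produces a cusp form.

\subsubsection{Results}
We show that there is no obstruction to modularity other than the evident ones. The following is Theorem \ref{main}.

\medskip
{\it Let $q\geq4$. A family $(\lambda_\qfrak)$ is modular of some weight if and only if there is an integral tuple $\bx$ such that
\[\lambda_\qfrak=\qfrak\,\chi_\bx(\qfrak)\quad\text{for almost all }\qfrak.\]
For $k=p^a+2$ with $a\geq0$, it is modular of weight $k$ if and only if, in addition, $\|\bx\|\leq q^{(k-2)/2}$.}
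\medskip

The last inequality is the Ramanujan bound $|\lambda_\qfrak|\leq|\qfrak|^{k/2}$, imposed on all conjugates. The new part of the theorem is the existence of the forms. The necessity of the conditions is in substance B\"ockle's theorem together with the Ramanujan bound (for which see \cite{dV}). We include a short direct proof of it.

It follows that a rank one $\tau$-sheaf is modular exactly when its sign is $1$, and that it then comes from a double cusp form (Corollary \ref{taucor}). The sign only contributes $c^{\deg\qfrak}$ to $\lambda_\qfrak$. So, apart from finitely many Euler factors, \emph{every} rank one $\tau$-sheaf has the $L$-series of a double cusp form, after translating and rescaling the variable. Another consequence is that every finite extension of $K$, separable or not, is the field of eigenvalues of an eigenform (Corollary \ref{fieldcor}). By contrast, the Hecke fields of classical newforms are totally real or CM.

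For $q=2,3$ we prove modularity only after passing to $\FF_{q^2}[\theta]$ (Corollary \ref{smallq}), and we leave the statement over $\FF_q[\theta]$ open. Our levels are computable but large, and we make no attempt to minimize them.

\subsubsection{Method}
Let $\Ca$ be the Cartier operator on $\CC[X]$, and let $g=\prod(X-x_j)$. In \S\ref{cartiersect} we show that a non-zero solution $R$ of
\begin{equation}\label{maineq}
\Ca(FR)=g^2R,
\end{equation}
with $F$ monic of suitable degree, gives a harmonic cocycle with eigensystem $\chi_\bx$. Its coefficients are governed by the roots of $F$. A root $\theta$ contributes to the weight, and a root algebraic over $\FF_q$ contributes to the level. In \S\ref{levelsect} we solve \eqref{maineq} with $F\in(X-\theta)\FF_q[X]$ whenever $\bx$ satisfies the Ramanujan bound for weight $3$. Frobenius twisting gives the other weights.

We rely on Teitelbaum's residue isomorphism \cite{Tei}. The use of composition factors of the coefficients follows B\"ockle, Gr\"af and Perkins \cite{BGP}. The evaluation representations, and their specialization at roots of unity, come from the vectorial modular forms of Pellarin and Perkins \cite{PP}. The calculation in \S\ref{sovsect} is a characteristic $p$ version of Sklyanin's separation of variables \cite{Skl}, in the coordinates on rational maps used by Atiyah and Hitchin \cite{AH}. We were also guided by the analogy between Hecke operators and Baxter's operator \cite{EFK}, and by the evaluation polynomials of Fabricius and McCoy \cite{FM}.

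\section{Harmonic cocycles and eigensystems}

\subsection{Cocycles with coefficients}
Let $\Gamma:=\SL_2(A)$ and $O:=\FF_q[[1/\theta]]$. An oriented edge of the Bruhat--Tits tree is a pair $e=(\Lambda,\Lambda')$ of $O$-lattices in $K_\infty^2$ with $\theta^{-1}\Lambda\subsetneq\Lambda'\subsetneq\Lambda$, taken up to homothety. Its origin is the class of $\Lambda$, and its opposite is $\bar e=(\Lambda',\theta^{-1}\Lambda)$. Let $v_0$ be the class of $O^2$. The edge
\[e_0:=(O\oplus\theta^{-1}O,\ \theta^{-1}O^2)\]
ends at $v_0$. A function $c$ on oriented edges is a \emph{harmonic cocycle} if $c(\bar e)=-c(e)$ and its values on the edges with any given origin sum to zero.

Fix a monic $\nfrak\in A$. A \emph{module} is a finite dimensional $\CC$-vector space $V$ with a left action of the monoid of matrices in $M_2(A)$ whose determinant is monic and prime to $\nfrak$. Let $\Ha(V)$ be the space of $V$-valued harmonic cocycles with $c(\gamma e)=\gamma c(e)$ for $\gamma\in\Gamma$. For $\qfrak\nmid\nfrak$ put
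\[(\TT_\qfrak c)(e):=\sum_\alpha\alpha\, c(\alpha^{-1}e).\]
Here and below, $\alpha$ runs over the matrices in $M_2(A)$ of determinant $\qfrak$, modulo right multiplication by $\Gamma$. These operators commute. A family $(\lambda_\qfrak)_{\qfrak\nmid\nfrak}$ \emph{occurs in} $\Ha(V)$ if it is the system of eigenvalues of a non-zero common eigenvector.

Let $\St$ be the Steinberg module of $\SL_2(\FF_q)$, that is, the quotient of $\CC[\mathbb P^1(\FF_q)]$ by the sum of all points. The next lemma is well known; compare \cite{Tei,BGP}.

\begin{lemma}\label{treelem}
\begin{enumerate}
\item Each value of a harmonic cocycle is a $\mathbb Z$-linear combination of its values on $\Gamma e_0$, with coefficients independent of the cocycle.
\item Restriction to the edges with origin $v_0$ gives $\Ha(V)\cong\Hom_{\SL_2(\FF_q)}(\St,V)$.
\item A family occurs in $\Ha(V)$ if and only if it occurs in $\Ha(V')$ for some composition factor $V'$ of $V$.
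\end{enumerate}
\end{lemma}
\begin{proof}
The quotient of the tree by $\Gamma$ is a half-line \cite[II.1.6]{Ser}, so each vertex has a type $i\geq0$. The vertex $v_0$ has type $0$, and its stabilizer $\SL_2(\FF_q)$ permutes its neighbors, all of type $1$, transitively. A vertex of type $i\geq1$ has one neighbor of type $i+1$ and $q$ of type $i-1$. Hence the values at the vertices of type $0$ may be prescribed freely, subject to summing to zero there, and harmonicity determines the others recursively. This proves (1) and (2). The module $\St$ is free over a Sylow $p$-subgroup, hence projective. So $\Ha$ is exact, which gives (3).
\end{proof}

For $t\in\CC$, let $V_t$ be $\CC^2$ with matrices acting through $\theta\mapsto t$. For $\bt=(t_1,\dots,t_n)$, let $V_\bt:=V_{t_1}\otimes\cdots\otimes V_{t_n}$. The action of $\SL_2(\FF_q)$ does not involve $\bt$. By the lemma, $\Ha(V_\bt)$ is therefore a fixed vector space, on which each $\TT_\qfrak$ acts by a matrix with entries in $\FF_q[t_1,\dots,t_n]$.

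\subsection{From cocycles to cusp forms}
Let $D_k\subset V_\theta^{\otimes(k-2)}$ be the module of symmetric tensors, which is dual to $\operatorname{Sym}^{k-2}(V_\theta^*)$. Teitelbaum's theorem (\cite{Tei}; see also \cite[\S1]{BGP}) states that, for a congruence subgroup $\Gamma'\subset\Gamma$, the map $f\mapsto c_f$ given by
\[c_f(e):=\res_e\Big(f(z)\tbinom z1^{\otimes(k-2)}dz\Big)\]
is an isomorphism from $S_k(\Gamma')$ onto the $\Gamma'$-equivariant $D_k$-valued harmonic cocycles. Here $\res_e$ is the residue on the oriented annulus of $\Omega$ above $e$.

Let $J_\mfrak$ be the module of $\CC$-valued functions on the primitive row vectors $y\in(A/\mfrak A)^2$, with $(\alpha h)(y)=h(y\alpha)$.

\begin{lemma}\label{reslem}
There is an isomorphism $\bigoplus_{l\bmod q-1}S_k^l(\Gamma_1(\mfrak))\cong\Ha(D_k\otimes J_\mfrak)$ which carries $T_\qfrak$ to $\qfrak\TT_\qfrak$ for all $\qfrak\nmid\mfrak$.
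\end{lemma}
\begin{proof}
The left side is $S_k(\Gamma')$ for $\Gamma'=\Gamma\cap\Gamma_1(\mfrak)$. The group $\Gamma$ is transitive on primitive vectors, and $\Gamma'$ is the stabilizer of $(0,1)$. So evaluation at $(0,1)$ identifies the right side with the $\Gamma'$-equivariant $D_k$-valued cocycles, and Teitelbaum's theorem applies.

As $\gamma$ runs over the matrices in \eqref{heckedef}, we may take $\alpha=\qfrak\gamma^{-1}$. These matrices fix $(0,1)$ modulo $\mfrak$. A change of variable shows that $f|_k^1[\gamma]$ has cocycle $e\mapsto\gamma^{-1}c_f(\gamma e)$. Hence $\TT_\qfrak$ corresponds to $f\mapsto\qfrak^{k-2}\sum_\gamma f|_k^1[\gamma]=\qfrak^{-1}T_\qfrak f$.
\end{proof}

\begin{proposition}\label{formprop}
Let $\nfrak\neq1$ be square-free, and let $W$ be a finite dimensional representation of $\GL_2(A/\nfrak A)$. Suppose that $(\lambda_\qfrak)$ occurs in $\Ha(V_\theta\otimes W)$. Then for each $a\geq0$ there is a non-zero $f\in S^l_{p^a+2}(\Gamma_1(\nfrak^2))$, of some type $l$, with
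\[T_\qfrak f=\qfrak\lambda_\qfrak^{p^a}f\quad\text{for all }\qfrak\nmid\nfrak.\]
\end{proposition}
\begin{proof}
Let $V'$ and $W'$ be obtained from $V_\theta$ and $W$ by raising all matrix coefficients to the power $p^a$. Doing the same to the coordinates of an eigenvector, we see that $(\lambda_\qfrak^{p^a})$ occurs in $\Ha(V'\otimes W')$. By Lemma \ref{treelem}, we may replace $W'$ by an irreducible representation of $\GL_2(A/\nfrak A)$.

The $p^a$-th powers of linear forms are a submodule of $\operatorname{Sym}^{p^a}(V_\theta^*)$, so $V'$ is a quotient of $D_{p^a+2}$. We claim that $W'$ is a composition factor of $J_{\nfrak^2}$. We have $A/\nfrak^2A\cong(A/\nfrak A)[\epsilon]/(\epsilon^2)$. Thus $\GL_2(A/\nfrak^2A)$ is the semidirect product of $\GL_2(A/\nfrak A)$ with a normal $p$-subgroup, and the latter acts trivially on irreducible representations. Composition factors may therefore be computed after restriction to $\GL_2(A/\nfrak A)$. This subgroup acts freely on the orbit of $(1,\epsilon)$, so the restriction of $J_{\nfrak^2}$ contains the regular representation. This proves the claim.

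Hence $V'\otimes W'$ is a subquotient of $D_{p^a+2}\otimes J_{\nfrak^2}$. Now apply Lemmas \ref{treelem} and \ref{reslem}.
\end{proof}

\section{Eigencocycles from the Cartier operator}\label{cartiersect}

\subsection{An operator-valued cocycle}

\subsubsection{Cartier operators}
Let $L$ be an $\FF_q$-vector space with linear coordinates $z_1,\dots,z_m$. By a polynomial on $L$ we mean an element of $\CC[z_1,\dots,z_m]$, viewed as a function on $L\otimes\CC$. Let $\Ca_L$ be the $\CC$-linear map with
\[\Ca_L\Big(\prod z_i^{qn_i+q-1}\Big)=\prod z_i^{n_i}\]
which kills all other monomials. On $\CC[X]$ we write simply $\Ca$.

The map $h\,dz\mapsto\Ca_L(h)\,dz$ on forms of top degree is the $\CC$-linear extension of the $(\log_pq)$-th iterate of the usual Cartier operator over $\FF_q$; see \cite[\S1.3]{BK}. In particular, $\Ca_L$ does not depend on the coordinates. The operator extends to rational forms by the rule $h^q\omega\mapsto h\,\Ca(\omega)$, for $h$ defined over $\FF_q$, and it commutes with pull-back by generically \'etale maps defined over $\FF_q$.

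We need two restriction formulas. If $L'$ is the kernel of a non-zero linear form $z:L\to\FF_q$, then clearly
\begin{equation}\label{C1}
\Ca_L(z^{q-1}h)|_{L'}=\Ca_{L'}(h|_{L'}).
\end{equation}
If $L=L'\oplus Y$, and $h_0$ is the part of $h$ which is homogeneous of degree $(q-1)\dim Y$ in the coordinates of $Y$, then
\begin{equation}\label{C2}
\Ca_L(h)|_{L'}=(-1)^{\dim Y}\sum_{w\in Y}\Ca_{L'}\big(h_0(\,\cdot+w)\big).
\end{equation}
Indeed, among the monomials of that degree on $Y$, only the one with all exponents $q-1$ has a non-zero sum over $Y$, and this sum is $(-1)^{\dim Y}$.

\subsubsection{Resultants}
Identify $A^2\otimes_{\FF_q}\CC$ with $\CC[X]^2$ by sending $\theta\otimes1$ to $X$. Matrices over $A$ then act on $\CC[X]^2$. Let $\mathcal P$ be the space of functions on $\CC[X]^2$ which are polynomial on each finite dimensional subspace.

Given an edge $e=(\Lambda,\Lambda')$, put $L:=A^2\cap\Lambda$ and $L':=A^2\cap\Lambda'$. Every edge is $\Gamma$-equivalent to one in the standard apartment. So, in a suitable basis of $A^2$,
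\[L=\{(a,b):\deg a\leq h,\ \deg b\leq h'\},\qquad L'=\{(a,b)\in L:a_h=0\},\]
where $a_h$ is the coefficient of degree $h$. We always scale $\Lambda$ so that $h$ and $h'$ are large.

The resultant $\Res=\Res_{h,h'}(a,b)$ is an absolutely irreducible polynomial on $L$ of degree $\dim L-2$. It vanishes at $s\in L\otimes\CC$ exactly when $s(y)=0$ for some $y\in\CC$, or $s\in(A^2\cap\theta^{-1}\Lambda)\otimes\CC$. Therefore
\[\Delta:=a_h\cdot\Res\]
is independent of the basis up to $\FF_q^\times$, and $\Delta^{q-1}$ depends only on $(\Lambda,\Lambda')$.

\begin{lemma}\label{philem}
For each edge $e$ there is a linear map $\varphi_e:\mathcal P\to\mathcal P$ such that
\[\varphi_e(f)|_L=\Ca_L(\Delta^{q-1}f|_L)\]
for all large representatives of $e$. We have $\varphi_{\bar e}=\varphi_e$, and the $\varphi_e$ with a given origin sum to zero. For $\gamma\in\Gamma$,
\begin{equation}\label{equiv}
\varphi_e(f)=\varphi_{\gamma^{-1}e}(f\circ\gamma)\circ\gamma^{-1}.
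\end{equation}
\end{lemma}
\begin{proof}
On $L'$ we have $\Res_{h,h'}=\pm b_{h'}\Res_{h-1,h'}$, which is the polynomial $\Delta$ of $(\Lambda',\theta^{-1}\Lambda)$. By \eqref{C1}, the formula for $(\Lambda,\Lambda')$ restricts on $L'$ to the formula for $(\Lambda',\theta^{-1}\Lambda)$. Using this twice shows that the formulas for homothetic representatives are compatible, so $\varphi_e$ is defined. Using it once gives $\varphi_{\bar e}=\varphi_e$.

The edges with origin $\Lambda$ share the same resultant. Their linear forms are $z_2$ and $z_1+\beta z_2$ for $\beta\in\FF_q$, where $z_1,z_2$ are coordinates on $\Lambda/\theta^{-1}\Lambda$. The sum vanishes because $z_2^{q-1}+\sum_\beta(z_1+\beta z_2)^{q-1}=0$. Finally, \eqref{equiv} holds by transport of structure.
\end{proof}

Let $\sgn(e)$ be $1$ or $-1$ according as the origin of $e$ is at even or odd distance from $v_0$. Then $e\mapsto\sgn(e)\varphi_e$ is a harmonic cocycle. The function $\sgn$ is $\Gamma$-invariant, and $\sgn(\alpha^{-1}e)=(-1)^{\deg\qfrak}\sgn(e)$. The next result therefore says that this cocycle has Hecke eigenvalue $1$ at every prime.

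\begin{proposition}\label{heckeprop}
For $f\in\mathcal P$, the following identity holds on $\qfrak(X)\CC[X]^2$:
\[\sum_\alpha\varphi_{\alpha^{-1}e}(f\circ\alpha)\circ\alpha^{-1}=(-1)^{\deg\qfrak}\varphi_e(f).\]
\end{proposition}
\begin{proof}
Let $\delta=\deg\qfrak$, $Y=(A/\qfrak A)^2$ and $L''=\qfrak A^2\cap\Lambda$. For large $\Lambda$ the map $L\to Y$ is onto, and we choose an $\FF_q$-linear splitting $L=L''\oplus Y$. The spaces $Y_\alpha=\alpha A^2/\qfrak A^2$ run over the $A/\qfrak A$-lines in $Y$, and
\[L_\alpha:=\alpha(A^2\cap\alpha^{-1}\Lambda)=L''\oplus Y_\alpha.\]
Use $\alpha$ to transport the polynomials $\Res$ and $\Delta$ of $\alpha^{-1}e$ to polynomials $\Res_\alpha$ and $\Delta_\alpha$ on $L_\alpha$. The term of index $\alpha$ in the statement is then $\Ca_{L_\alpha}(\Delta_\alpha^{q-1}f)$.

Let $\Nm$ be the norm form of $Y_\alpha\cong A/\qfrak A$ over $\FF_q$. It is a product of $\delta$ distinct linear forms, which cut out the hyperplanes $s(\zeta)=0$ of $L_\alpha\otimes\CC$, for $\zeta$ a root of $\qfrak$. By the description of its zeros, $\Res|_{L_\alpha}$ is a non-zero polynomial divisible by $\Nm\cdot\Res_\alpha$. The degrees agree, and all these polynomials are defined over $\FF_q$. The linear form $a_h$ restricts to an equation of $L_\alpha\cap\Lambda'$. Hence
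\[\Delta^{q-1}|_{L_\alpha}=\Nm^{q-1}\Delta_\alpha^{q-1}.\]

Let $\Xi$ be the part of $\Delta^{q-1}f$ of degree $2\delta(q-1)$ along $Y$, and let $\Xi_\alpha$ be the part of $\Delta_\alpha^{q-1}f$ of degree $\delta(q-1)$ along $Y_\alpha$. Then $\Xi|_{L_\alpha}=\Nm^{q-1}\Xi_\alpha$. It follows that $\Xi(\,\cdot+w)=\Xi_\alpha(\,\cdot+w)$ on $L''$ for every $w\in Y_\alpha$: if $w\neq0$ then $\Nm(w)^{q-1}=1$, and if $w=0$ both sides vanish. The lines $Y_\alpha$ partition $Y\setminus\{0\}$, so \eqref{C2} gives
\[\sum_\alpha\Ca_{L_\alpha}(\Delta_\alpha^{q-1}f)|_{L''}=(-1)^\delta\sum_{w\in Y}\Ca_{L''}\big(\Xi(\,\cdot+w)\big)=(-1)^\delta\Ca_L(\Delta^{q-1}f)|_{L''}.\]
As $\Lambda$ grows, the spaces $L''\otimes\CC$ exhaust $\qfrak(X)\CC[X]^2$.
\end{proof}

\subsection{Separation of variables}\label{sovsect}
Fix integers $r,d\geq0$, and put
\begin{equation}\label{degrees}
n:=2qr+(q-1)(d+1),\qquad N:=2r+d,
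\end{equation}
so that $n+d=qN+q-1$. Throughout this subsection we assume that
\[F=\prod_{i=1}^n(X-t_i),\qquad g=\prod_{j=1}^r(X-x_j),\qquad R=\prod_{i=1}^d(X-\rho_i)\]
satisfy \eqref{maineq}, and that $gR$ is square-free. Write $Q:=g^2R$.

Let $\bw=(\bt,\brho)$ list the roots of $FR$, and consider the map
\[\ev:\CC[X]^2\to V_\bw,\qquad s\mapsto s(w_1)\otimes\cdots\otimes s(w_{n+d}).\]
It commutes with the action of $M_2(A)$, and we apply $\varphi_e$ to it coordinate by coordinate. Writing a vector $\binom ab\in V_{w_i}$ as $a+b\varepsilon_i$ identifies $V_\bw$ with the graded commutative algebra $\CC[\varepsilon_1,\dots,\varepsilon_{n+d}]/(\varepsilon_1^2,\dots,\varepsilon_{n+d}^2)$. Put $\varepsilon_I:=\prod_{i\in I}\varepsilon_i$ and
\[\eta:=\sum_{|I|=q}\Ca\Big(\prod_{i\notin I}(X-w_i)\Big)\varepsilon_I\ \in V_\bw[X].\]

For the edge $e_0$ we have $h'=h-1$, and we take $h$ large and even. We parametrize the general $s=(a,b)\in L\otimes\CC$ by
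\begin{equation}\label{coords}
a=a_h\prod_{\nu=1}^h(X-y_\nu),\qquad \frac ba=\sum_{\nu=1}^h\frac{v_\nu}{X-y_\nu}.
\end{equation}

\begin{lemma}\label{sovlem}
There is a polynomial $\mathbf Q(y,v)\in V_\bw[y,v]$ such that
\[\varphi_{e_0}(\ev)(s)=a_h^N\prod_{\nu=1}^h\mathbf Q(y_\nu,v_\nu),\qquad\mathbf Q(y,v)\equiv Q(y)-v\,\eta(y)\pmod{v^2}.\]
The coefficient of $v^i$ in $\mathbf Q$ is homogeneous of degree $qi$ in the $\varepsilon$'s.
\end{lemma}
\begin{proof}
Let $\mathcal D=\prod_{\nu<\nu'}(y_\nu-y_{\nu'})$. The Jacobian of $a$ with respect to $(a_h,y)$ is $\pm a_h^h\mathcal D$. Since $b(y_\nu)=v_\nu a'(y_\nu)$, the Jacobian of $b$ with respect to $v$ is also $\pm a_h^h\mathcal D$, and
\[\Delta=\pm a_h^h\prod_\nu b(y_\nu)=\pm a_h^{2h}\mathcal D^2\prod_\nu v_\nu.\]
So \eqref{coords} is generically \'etale, and if $ds$ is the standard volume form on $L$, then
\[\frac{ds}\Delta=\pm\, da_h\wedge\bigwedge_\nu\Big(dy_\nu\wedge\frac{dv_\nu}{v_\nu}\Big).\]
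The Cartier operator sends $f\,ds/\Delta$ to $\varphi_{e_0}(f)\,ds/\Delta$. Hence $\varphi_{e_0}$ acts as $\Ca$ in each of the variables $a_h$ and $y_\nu$. In each $v_\nu$, it sends $v_\nu^{qi}$ to $v_\nu^i$ and kills the other powers.

Because $\varepsilon_i^2=0$ and $h$ is even, $a(w_i)+b(w_i)\varepsilon_i=a_h\prod_\nu(y_\nu-w_i-v_\nu\varepsilon_i)$. Thus
\[\ev(s)=a_h^{qN+q-1}\prod_{\nu=1}^h\ \prod_{i=1}^{n+d}(y_\nu-w_i-v_\nu\varepsilon_i).\]
The variables are now separated, and we apply $\varphi_{e_0}$ one $\nu$ at a time. The constant term of $\mathbf Q$ in $v$ is $\Ca(FR)=Q$, and the linear term is $(-1)^q\eta=-\eta$.
\end{proof}

\subsubsection{Wronskians}
Define a function on $\CC[X]^2$ by $\Wr_j(a,b):=(ab'-a'b)(x_j)$. Let $U_j$ be the span of
\[a(x_j)^2,\quad a(x_j)b(x_j),\quad b(x_j)^2,\quad\Wr_j,\]
and identify the span of $a(\rho_i)$ and $b(\rho_i)$ with $V_{\rho_i}^*$. Multiplication of functions embeds
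\[U:=U_1\otimes\cdots\otimes U_r\otimes V_{\brho}^*\]
in $\mathcal P$. The functions in $U$ are homogeneous of degree $N$ and factor through $(\CC[X]/Q)^2$. For $\gamma\in M_2(A)$, the function $\Wr_j\circ\gamma-(\det\gamma)(x_j)\Wr_j$ is a quadratic form in $a(x_j),b(x_j)$. In particular, $U$ is stable under composition with $\gamma$.

\begin{lemma}\label{Ulem}
For every edge $e$ we have $\varphi_e(\ev)\in U\otimes V_\bw$.
\end{lemma}
\begin{proof}
By Lemma \ref{treelem}(1) and \eqref{equiv}, it is enough to treat $e_0$. Let $f$ be a coordinate of $\varphi_{e_0}(\ev)|_L$. It is homogeneous of degree $N$ by Lemma \ref{sovlem}. Setting $v_1=0$ in \eqref{coords} gives $s=(X-y_1)s_1$, where $s_1$ is a general pair of degrees $(h-1,h-2)$ not involving $y_1$. So, for all $s_1$ of at most these degrees,
\begin{equation}\label{divis}
Q(y)\ \text{ divides }\ f\big((X-y)s_1\big)\ \text{ in }\CC[y].
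\end{equation}

As $h$ is large, the entries of $s(\rho_i)$, $s(x_j)$ and $s'(x_j)$ are part of a system of linear coordinates on $L\otimes\CC$. Putting $y=\rho_i$ in \eqref{divis} shows that $f$ lies in the ideal $(a(\rho_i),b(\rho_i))$. In the same way, putting $y=x_j$ lets us write
\[f\equiv f_1\,a(x_j)+f_2\,b(x_j)\pmod{(a(x_j),b(x_j))^2},\]
with $f_1,f_2$ polynomials in the other coordinates. The derivative in $y$ also vanishes at $x_j$, and this says that $f_1a'(x_j)+f_2b'(x_j)=0$. Hence $(f_1,f_2)$ is a multiple of $(b'(x_j),-a'(x_j))$, and $f$ lies in the ideal generated by $U_j$.

These $r+d$ ideals have generators in disjoint sets of variables, so their intersection is their product. The product is generated by $U$, and comparing degrees gives $f\in U|_L$. Since restriction to $L$ is injective on $U$, the resulting element of $U$ does not depend on $h$.
\end{proof}

\subsubsection{Contraction}
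Define
\[\Tr:U\otimes V_\bt\otimes V_{\brho}\to V_\bt\]
by taking the coefficient of $\Wr_j$ in each $U_j$ and pairing $V_{\brho}^*$ with $V_{\brho}$. If $\gamma\in M_2(A)$ and $\det\gamma$ vanishes at no root of $Q$, then $\gamma$ is invertible on $(\CC[X]/Q)^2$, and for $\Psi\in U\otimes V_\bw$ we have
\begin{equation}\label{treq}
\Tr(\gamma\cdot\Psi\circ\gamma^{-1})=\chi_\bx(\det\gamma)^{-1}\,\gamma\cdot\Tr(\Psi).
\end{equation}
This is the source of the character $\chi_\bx$. Finally, with $F_I:=\prod_{i\in I}(X-t_i)$, put
\begin{equation}\label{omegadef}
\omega(F,g,R):=\prod_{j=1}^r\ \sum_{\substack{I\subset\{1,\dots,n\}\\|I|=q}}\Ca(FR/F_I)(x_j)\,\varepsilon_I\ \in V_\bt.
\end{equation}
It is obtained from $\prod_j\eta(x_j)$ by setting $\varepsilon_i=0$ for $i>n$.

\begin{proposition}\label{genericprop}
The function $\kappa(e):=\sgn(e)\Tr\varphi_e(\ev)$ lies in $\Ha(V_\bt)$. It satisfies $\TT_\qfrak\kappa=\chi_\bx(\qfrak)\kappa$ whenever $\qfrak(X)$ is prime to $gR$. If $\omega(F,g,R)\neq0$, then $\kappa\neq0$.
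\end{proposition}
\begin{proof}
The first claim follows from Lemma \ref{philem} and \eqref{treq}. If $\qfrak(X)$ is prime to $gR$, then $\qfrak(X)\CC[X]^2$ maps onto $(\CC[X]/Q)^2$. So Proposition \ref{heckeprop} gives the identity
\[\sum_\alpha\sgn(\alpha^{-1}e)\ \alpha\cdot\varphi_{\alpha^{-1}e}(\ev)\circ\alpha^{-1}=\sgn(e)\varphi_e(\ev)\]
in $U\otimes V_\bw$. Applying $\Tr$, we get $\chi_\bx(\qfrak)^{-1}\TT_\qfrak\kappa=\kappa$.

For $J\subset\{1,\dots,d\}$, let $f_J\in V_\bw$ be the coefficient of
\[\prod_j\Wr_j\cdot\prod_{i\in J}b(\rho_i)\prod_{i\notin J}a(\rho_i)\]
in $\varphi_{e_0}(\ev)$. This function is homogeneous of degree $r+|J|$ in $b$, and hence in the $v_\nu$. By Lemma \ref{sovlem}, $f_J$ is homogeneous of degree $q(r+|J|)$. Its contribution to $\Tr\varphi_{e_0}(\ev)$ is its coefficient of $\prod_{i\in J}\varepsilon_{n+i}$, which has degree $qr+(q-1)|J|$ in $V_\bt$. Thus the part of degree $qr$ comes from $f_\emptyset$ alone. It remains to see that $f_\emptyset$ is a non-zero multiple of $\prod_j\eta(x_j)$.

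In \eqref{coords}, take $a_h=1$ and $y_j=x_j$ for $j\leq r$. For $\nu>r$, take $v_\nu=0$ and $y_\nu$ general. Then $a(x_j)=0$, $b(x_j)=v_ja'(x_j)$ and $\Wr_j=-v_ja'(x_j)^2$. Comparing the terms of degree $r$ in $v_1,\dots,v_r$ in Lemma \ref{sovlem} yields
\[f_\emptyset\cdot\prod_ja'(x_j)^2\prod_ia(\rho_i)=\prod_j\eta(x_j)\cdot\prod_{\nu>r}Q(y_\nu).\]
The scalar factors on both sides are non-zero.
\end{proof}

\subsection{Specialization}
The solutions of \eqref{maineq} which we will construct are far from general. We reach them by deformation. For $r,d,n,N$ as in \eqref{degrees}, let $\mathcal V$ be the variety of triples $(F,g,R)$ satisfying \eqref{maineq}, with $F$ and $g$ monic of degrees $n$ and $r$, and $R\neq0$ of degree \emph{at most} $d$.

\begin{lemma}\label{irrlem}
If $q\geq3$, then $\mathcal V$ is irreducible, and it dominates the space of pairs $(g,R)$.
\end{lemma}
\begin{proof}
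The polynomial $\Ca(FR)-g^2R$ always has degree less than $N$. So $\mathcal V$ is defined by $N$ equations, and each of its components has dimension at least
\[m_0:=n+r+d+1-N.\]
It is not empty, since it contains $(X^{(q-1)(d+1)}g(X^q)^2,g,X^d)$.

For fixed $(g,R)$ the equations are affine-linear in $F$. Their linear part is $\dot F\mapsto\Ca(\dot FR)$, where $\deg\dot F<n$. Write
\[R=\sum_{i=0}^{q-1}X^iR_i(X^q),\qquad\dot F=\sum_{i=0}^{q-1}X^{q-1-i}\dot F_i(X^q),\]
so that $\Ca(\dot FR)=\sum\dot F_iR_i$. With $d_i=\lfloor(d-i)/q\rfloor$, the degree conditions become $\deg R_i\leq d_i$ and $\deg\dot F_i\leq N-1-d_i$. Regard $R_i$ as a binary form of degree $d_i$. The image of the linear part is then the part of degree $N-1$ of the ideal $(R_0,\dots,R_{q-1})$.

Let $j$ be the degree of the greatest common divisor of these forms. Binary forms of degrees at most $\delta$ without a common zero generate all forms of degree at least $2\delta-1$, because their ideal contains two coprime forms of degree $\delta$. We apply this with $\delta=d_0-j$. Since $N\geq2d_0$, the linear part has rank $N-j$.

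The polynomials $R$ with a given $j$ have the form $P(X^q)\tilde R$, with $\deg P\leq j$ and $\deg\tilde R\leq d-qj$. They form a set of dimension at most $d+1-(q-1)j$. The corresponding part of $\mathcal V$ has dimension at most
\[r+\big(d+1-(q-1)j\big)+(n-N+j)=m_0-(q-2)j.\]
So the part with $j=0$ is dense in $\mathcal V$. It is a bundle of affine spaces over a non-empty open set of pairs $(g,R)$.
\end{proof}

Formula \eqref{omegadef} makes sense at every point of $\mathcal V$, once the roots of $F$ are ordered. Its non-vanishing does not depend on the ordering and is an open condition on $\mathcal V$.

\begin{lemma}\label{nonvanlem}
There is a point of $\mathcal V$ at which $\omega\neq0$.
\end{lemma}
\begin{proof}
We may assume $r\geq1$. Let $P=\prod_{i=1}^{qr+q-1}(X-u_i)$, and put
\[g=\Ca(P),\qquad R=X^d,\qquad F=X^{(q-1)d}g(X^q)P.\]
This is a point of $\mathcal V$. Let $\xi_j=x_j^{1/q}$, so that $g(X^q)=\prod(X-\xi_j)^q$. Let $S=\{1,\dots,(q-1)r\}$, and consider
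\[\Pi_1=\prod_jx_j^dP(\xi_j)g'(x_j),\qquad\Pi_2=\sum_{(I_1,\dots,I_r)}\ \prod_j\prod_{i\in S\setminus I_j}(\xi_j-u_i),\]
where the sum is over the ordered partitions of $S$ into sets of size $q-1$.

By symmetry in the $x_j$, both $\Pi_1^q$ and $\Pi_2^q$ are polynomials in the $u_i$. Neither is identically zero. To see this, let $g_0$ be monic and square-free of degree $r$, with $g_0(0)\neq0$. For $P=X^{q-1}g_0(X^q)+1$ we have $\Pi_1\neq0$. For $P=X^{q-1}g_0(X^q)$, order the roots so that the $u_i$ with $i\in S$ consist of $q-1$ copies of each $\xi_j$. Then exactly one term of $\Pi_2$ is non-zero. We may therefore choose $P$ with $\Pi_1\Pi_2\neq0$.

In $\omega$, keep the variables $\varepsilon$ belonging to one copy of each $\xi_j$ and to the $u_i$ with $i\in S$. Set the others to zero. For any polynomial $H$, the value $\Ca(H)(x_j)$ is the coefficient of $(X-\xi_j)^{q-1}$ in the expansion of $H$ at $\xi_j$. So in the $j$-th factor of $\omega$, only the sets $I$ containing the chosen copy of $\xi_j$ contribute. The coefficient in $\omega$ of the product of all the variables we kept is thus
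\[\Pi_1\sum_{(I_1,\dots,I_r)}\prod_j\prod_{i\in I_j}(\xi_j-u_i)^{-1}=\Pi_1\Pi_2\prod_j\prod_{i\in S}(\xi_j-u_i)^{-1}\neq0.\qedhere\]
\end{proof}

\begin{proposition}\label{criterion}
Let $q\geq3$. Let $F=\prod_{i=1}^n(X-t_i)$ and $g=\prod_{j=1}^r(X-x_j)$ be arbitrary monic polynomials with $n\equiv2r\pmod{q-1}$. If $\Ca(FR)=g^2R$ for some non-zero $R\in\CC[X]$, then $(\chi_\bx(\qfrak))$ occurs in $\Ha(V_\bt)$.
\end{proposition}
\begin{proof}
Define the integer $d$ by \eqref{degrees}. From $q\deg\Ca(FR)+q-1\leq\deg(FR)$ we get $\deg R\leq d$. So $d\geq0$ and $(F,g,R)\in\mathcal V$.

Let $\mathcal S$ be a finite set of primes. Consider the points of $\mathcal V$ at which the operators $\TT_\qfrak-\chi_\bx(\qfrak)$, for $\qfrak\in\mathcal S$, have a non-zero common kernel on $\Ha(V_\bt)$. This is a closed condition on $(\bt,\bx)$, invariant under reordering, so it defines a closed subset of $\mathcal V$. By Proposition \ref{genericprop}, applied after scaling $R$ to be monic, this subset contains every point where $\deg R=d$, where $gR$ is square-free and prime to the $\qfrak(X)$ with $\qfrak\in\mathcal S$, and where $\omega\neq0$. Such points are dense by Lemmas \ref{irrlem} and \ref{nonvanlem}, so the subset is all of $\mathcal V$.

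As $\mathcal S$ is arbitrary and $\Ha(V_\bt)$ is finite dimensional, the result follows.
\end{proof}

\section{Construction of the level}\label{levelsect}
In this section $q\geq4$, and $\bx$ is an integral tuple with $\|\bx\|\leq q^{1/2}$. Put $G:=\prod_j(X-x_j)^2$ and
\[G^{[0]}:=1,\qquad G^{[i]}:=G(X)G(X^q)\cdots G(X^{q^{i-1}}).\]
Here $A[X]$ is regarded as a subring of $\CC[X]$.

\subsection{A linear recurrence}
The integrality of $\bx$ and the bound on its size enter only through the next lemma.

\begin{lemma}\label{reclem}
For some $m\geq2$ there are $a_1,\dots,a_m\in A[X]$, with $\deg_\theta a_\ell\leq\ell$, such that
\[G^{[m]}=\sum_{\ell=1}^ma_\ell\,G^{[m-\ell]}.\]
\end{lemma}
\begin{proof}
Let $Z$ be a new variable, and grade $\CC[X,Z]$ by the degree in $Z$. The part of degree $\ell$ of the Noetherian subring $B_0=\FF_q[X,Z,\theta Z]$ consists of the $aZ^\ell$ with $a\in A[X]$ and $\deg_\theta a\leq\ell$.

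Each coefficient $c$ of $G$ is integral over $A$, and its conjugates have absolute value at most $\|\bx\|^2\leq|\theta|$. Its minimal equation over $K$ therefore reads $c^e+b_1c^{e-1}+\dots+b_e=0$, with $b_i\in A$ and $\deg b_i\leq i$. Multiplying by $Z^e$ shows that $cZ$ is integral over $B_0$.

So the $B_0$-algebra generated by the elements $cZ$ is a finitely generated $B_0$-module. It contains every $G^{[i]}Z^i$, and the submodule which these generate is finitely generated as well. For large $m$, then, $G^{[m]}Z^m$ is a $B_0$-linear combination of the $G^{[i]}Z^i$ with $i<m$. Take the part of degree $m$.
\end{proof}

\subsection{Encoding the recurrence}
Let $\psi$ be the $\CC$-linear operator on $X\CC[X]$ which sends $X^{qw}$ to $X^w$ and kills the other monomials. Thus $\psi(XH)=X\Ca(H)$. Define
\[\Phi_0(E):=\psi\big((X-\theta)E\big),\qquad\Phi_1(E):=\psi\big(X^{q-2}(X-\theta)E\big).\]
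Both satisfy $\Phi_i(b(X^q)E)=b(X)\Phi_i(E)$ for $b\in\CC[X]$. Since $q\geq4$, the classes of $-1,0,1,2$ modulo $q$ are distinct. For $w\geq1$ we therefore have the following values.
\begin{equation}\label{table}
\begin{array}{c|cccc}
E&X^{qw-1}&X^{qw}&X&X^2\\\hline
\Phi_0(E)&X^w&-\theta X^w&0&0\\
\Phi_1(E)&0&0&X&-\theta X
\end{array}
\end{equation}
So $\Phi_0$ reads an exponent one digit at a time, picking up a factor $1$ or $-\theta$ at each step, and $\Phi_1$ detects the last digit. In this way a polynomial with coefficients in $\FF_q$ can store polynomials in $\theta$.

\begin{lemma}\label{codelem}
Let $m\geq2$, and let $a_1,\dots,a_m\in A[X]$ satisfy $\deg_\theta a_\ell\leq\ell$. There is a monic $E\in X\FF_q[X]$, with degree in any prescribed class modulo $q-1$, such that
\[\Phi_0^m(E)=0\qquad\text{and}\qquad\Phi_1\Phi_0^{\ell-1}(E)=Xa_\ell\quad(1\leq\ell\leq m).\]
\end{lemma}
\begin{proof}
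For $\ell\geq1$ and $0\leq i\leq\ell$, define positive integers by $w(1,0)=1$, $w(1,1)=2$ and
\[w(\ell+1,i)=q\,w(\ell,i)-1\quad(i\leq\ell),\qquad w(\ell+1,\ell+1)=q\,w(\ell,\ell).\]
Let $b\in\FF_q[X]$ and $Y=b(X^{q^\ell})X^{w(\ell,i)}$. By \eqref{table} and induction on $\ell$,
\[\Phi_0^\ell(Y)=0,\qquad\Phi_1\Phi_0^{\ell-1}(Y)=(-\theta)^iXb(X),\qquad\Phi_1\Phi_0^j(Y)=0\quad(j\neq\ell-1).\]
Write $a_\ell=\sum_{i\leq\ell}(-\theta)^ib_{\ell,i}(X)$ with $b_{\ell,i}\in\FF_q[X]$. Then
\[\sum_{\ell,i}b_{\ell,i}(X^{q^\ell})X^{w(\ell,i)}\]
satisfies the required equations. By \eqref{table} again, $X^{q^2M-1}-X^{q^2M-q}$ is killed by $\Phi_1$, by $\Phi_1\Phi_0$ and by $\Phi_0^2$. Adding it, for a large $M$ in a suitable class modulo $q-1$, gives a monic solution of the desired degree.
\end{proof}

\begin{proposition}\label{solveprop}
There are a non-constant monic $F_0\in\FF_q[X]$ and a non-zero $R\in\CC[X]$ such that $F:=(X-\theta)F_0$ satisfies
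\[\deg F\equiv2r\pmod{q-1}\qquad\text{and}\qquad\Ca(FR)=GR.\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{codelem} to the $a_\ell$ of Lemma \ref{reclem}, with $\deg E\equiv2r+1\pmod{q-1}$. Write $E=XD$, and put
\[F_0:=1+X^{q-2}D(X^q).\]
Then $F$ is monic of degree $q\deg E-1\equiv2r\pmod{q-1}$. For every $Y\in X\CC[X]$ we have $\psi(FY)=\Phi_0(Y)+D\,\Phi_1(Y)$. So the polynomials $E_j:=\Phi_0^j(E)$ satisfy
\[\psi(FE_j)=E_{j+1}+a_{j+1}E\quad(0\leq j<m),\qquad E_m=0.\]
Now set
\[S:=\sum_{j=0}^{m-1}G^{[m-1-j]}(X^q)\,E_j.\]
Using the recurrence, and then $G^{[i+1]}=G\cdot G^{[i]}(X^q)$, we find
\[\psi(FS)=\sum_{j=0}^{m-1}G^{[m-1-j]}(E_{j+1}+a_{j+1}E)=\sum_{j=1}^{m-1}G^{[m-j]}E_j+G^{[m]}E=GS.\]
Moreover $\Phi_1(S)=X\sum_jG^{[m-1-j]}a_{j+1}=XG^{[m]}$, so $S\neq0$. Take $R=S/X$.
\end{proof}

\begin{remark}
For an example small enough to check by hand, let $q\geq4$ be even and $\bx=(\sqrt\theta)$. Then $G=X^2+\theta$, and the conclusion of the proposition holds with
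\[F_0=X^{2q^2+q-2}+X^{2q-2}+1,\qquad R=X^{2q}+X.\]
\end{remark}

\section{Classification of eigensystems}

\subsection{Necessary conditions}
In this subsection $q$ is arbitrary. As noted in the introduction, the next result is essentially known from \cite{Bo1,Bo2} and the Ramanujan bound.

\begin{proposition}\label{necprop}
If $(\lambda_\qfrak)$ is modular of weight $k$, then there is an integral tuple $\bx$ with $\|\bx\|\leq q^{(k-2)/2}$ such that $\lambda_\qfrak=\qfrak\chi_\bx(\qfrak)$ for almost all $\qfrak$.
\end{proposition}
\begin{proof}
The diamond operators commute with each other and with the $T_\qfrak$. So we may assume that the eigenform $f$ has a character $\chi$. For almost all $\qfrak$ we then have
\begin{equation}\label{eigeq}
\lambda_\qfrak f(z)=\sum_{|\beta|<|\qfrak|}f\Big(\frac{z+\beta}\qfrak\Big)+\chi(\qfrak)\qfrak^kf(\qfrak z).
\end{equation}

\emph{The shape of $\lambda_\qfrak$.} Since $c_f\neq0$, there is a least $i\geq0$ for which the harmonic cocycle $e\mapsto\res_e(z^if\,dz)$ is non-zero. The edges pointing away from $\infty$ correspond to the discs in $K_\infty$, so this cocycle is a non-zero finitely additive measure on $K_\infty$. By the minimality of $i$ it is invariant under $A$. It thus defines a non-zero measure $\mu$ on $K_\infty/A$. Taking residues in \eqref{eigeq}, and using the minimality of $i$ again, we get for locally constant $h$
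\begin{equation}\label{measeq}
\lambda_\qfrak\int h\,d\mu=\qfrak^{i+1}\int h(\qfrak z)\,d\mu(z)+\chi(\qfrak)\qfrak^{k-i-1}\int\sum_{\qfrak z'=z}h(z')\,d\mu(z).
\end{equation}

For $a\in A$, let $\ell_a(z)$ be the coefficient of $\theta^{-1}$ in $az$. These are all the continuous $\FF_q$-linear forms on $K_\infty/A$, and they generate the algebra of locally constant functions. Let $r\geq0$ be least such that the multilinear form
\[\mathcal M(a_1,\dots,a_r):=\int\ell_{a_1}\cdots\ell_{a_r}\,d\mu\]
is non-zero. Take $h=\ell_{a_1}\cdots\ell_{a_r}$, and represent $K_\infty/A$ by $\{|z|<1\}$. The inner sum in \eqref{measeq} is $\sum_\beta\prod_j(\ell_{a_j}(z/\qfrak)+\ell_{a_j}(\beta/\qfrak))$. Its term of degree $r$ in $z$ is repeated $|\qfrak|$ times and so vanishes, and the other terms integrate to zero. Hence
\[\lambda_\qfrak\mathcal M(a_1,\dots,a_r)=\qfrak^{i+1}\mathcal M(\qfrak a_1,\dots,\qfrak a_r).\]
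View $\mathcal M$ as a non-zero linear form on $\CC[X_1,\dots,X_r]$. It kills the ideal generated by the polynomials $\qfrak^{i+1}\qfrak(X_1)\cdots\qfrak(X_r)-\lambda_\qfrak$. This ideal is therefore proper, and it has a zero by the Nullstellensatz. Appending $i$ copies of $\theta$ to this zero gives a tuple $\bx$ with $\lambda_\qfrak=\qfrak\chi_\bx(\qfrak)$.

\emph{Integrality.} By Lemma \ref{treelem}, the $\TT_\qfrak$ act on $\Ha(D_k\otimes J_\mfrak)$ by matrices over $A$. So the $\chi_\bx(\qfrak)$ are integral over $A$, and every conjugate of $(\lambda_\qfrak)$ over $K$ is again modular of weight $k$. If some $x_j$ were not integral, there would be a valuation of $\CC$ with $|A|_v\leq1<|x_j|_v$. Then \eqref{valeq} would give $|\chi_\bx(\qfrak)|_v>1$ for almost all $\qfrak$, a contradiction.

\emph{The bound.} Let $|z|_\Im$ be the distance from $z$ to $K_\infty$. For $\gamma=\smat abcd$ we have $|\gamma z|_\Im=|\det\gamma|\,|cz+d|^{-2}|z|_\Im$. Every point of $\Omega$ is $\GL_2(A)$-equivalent to one with $|z|_\Im\geq1$, and cusp forms decay exponentially in $|z|_\Im$. So $\sup|f(z)|\,|z|_\Im^{k/2}$ is finite. Each term of $T_\qfrak f$ in \eqref{heckedef} has supremum $|\qfrak|^{k/2}$ times that of $f$, and the ultrametric inequality gives $|\lambda_\qfrak|\leq|\qfrak|^{k/2}$. Applying this to all conjugates and using \eqref{valeq}, we obtain $\|\bx\|\leq q^{(k-2)/2}$.
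\end{proof}

The following fact is also standard.

\begin{lemma}\label{dcusplem}
Suppose that $f\in S_k^l(\Gamma_1(\mfrak))$ satisfies $T_\qfrak f=\lambda f$, with $\lambda\neq\qfrak$, for some $\qfrak\equiv1\pmod\mfrak$. Then $f$ is double cuspidal.
\end{lemma}
\begin{proof}
For such $\qfrak$, the operator $T_\qfrak$ is a sum over the matrices of determinant $\qfrak$ congruent to the identity modulo $\mfrak$, taken modulo $\Gamma(\mfrak)$. This set is stable under conjugation by $\GL_2(A)$. So for $\gamma\in\GL_2(A)$, the form $f_\gamma=f|_k^l[\gamma]$ satisfies
\[\lambda f_\gamma(z)=\sum_{|\beta|<|\qfrak|}f_\gamma\Big(\frac{z+\mfrak\beta}\qfrak\Big)+\qfrak^kf_\gamma(\qfrak z).\]
Expand $f_\gamma=\sum_{i\geq1}c_iu(z/\mfrak_\gamma)^i$, where $u$ is the usual parameter at infinity and $\mfrak_\gamma\mid\mfrak$ is the width of the cusp. By \cite[(3.4), (7.3)]{Gek}, the sum $\sum_\beta u((z+\beta)/\qfrak)^i$ is the $i$-th Goss polynomial of the Carlitz $\qfrak$-torsion, evaluated at $\qfrak u(z)$. It equals $\qfrak u$ for $i=1$ and is divisible by $u^2$ for $i\geq2$. The series $u(\qfrak z)$ is also divisible by $u^2$. Hence $\lambda c_1=\qfrak c_1$, and $c_1=0$.
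\end{proof}

\subsection{The modularity theorem}

\begin{theorem}\label{main}
Let $q\geq4$.
\begin{enumerate}
\item Let $\bx$ be an integral tuple, and let $k=p^a+2$, with $a\geq0$, satisfy $\|\bx\|\leq q^{(k-2)/2}$. Then there are a square-free $\nfrak\in A$, a type $l$, and a non-zero $f\in S_k^l(\Gamma_1(\nfrak^2))$ such that
\[T_\qfrak f=\qfrak\cdot\qfrak(x_1)\cdots\qfrak(x_r)\,f\qquad\text{for all }\qfrak\nmid\nfrak.\]
If some $x_j$ is transcendental over $\FF_q$, then $f$ is double cuspidal.
\item Up to finitely many terms, these are all the modular families of weight $p^a+2$. The modular families of all weights together are exactly the $(\qfrak\chi_\bx(\qfrak))$ with $\bx$ integral.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $b$ with $p^a\mid q^b$. Let $\bx'$ consist of the $x_j^{1/q^b}$, each repeated $q^b/p^a$ times. Then $\bx'$ is integral, $\chi_{\bx'}^{p^a}=\chi_\bx$, and $\|\bx'\|=\|\bx\|^{1/p^a}\leq q^{1/2}$.

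Apply Proposition \ref{solveprop} to $\bx'$, and let $\nfrak$ be the product of the distinct primes dividing $F_0(\theta)$. The tensor product $W$ of the $V_\zeta$, over the roots $\zeta$ of $F_0$ counted with multiplicity, is a representation of $\GL_2(A/\nfrak A)$. By Proposition \ref{criterion}, the family $(\chi_{\bx'}(\qfrak))$ occurs in $\Ha(V_\theta\otimes W)$. Proposition \ref{formprop} now provides $f$.

If $x_j$ is transcendental over $\FF_q$, then $|x_j|_v>1$ for some valuation. By \eqref{valeq}, $\chi_\bx(\qfrak)\neq1$ for almost all $\qfrak$. There are infinitely many $\qfrak\equiv1\pmod{\nfrak^2}$, so Lemma \ref{dcusplem} applies. This proves (1).

Every integral tuple satisfies the hypothesis of (1) for large $a$. So (2) follows from (1) and Proposition \ref{necprop}.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{taucor}
Let $q\geq4$. A rank one $\tau$-sheaf is modular if and only if its sign is $1$. In that case $(\qfrak^2\lambda_\qfrak)$ is, for almost all $\qfrak$, the eigensystem of a double cuspidal eigenform.
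\end{corollary}
\begin{proof}
In the notation of \S\ref{tausect}, multiplying $\Theta$ by the $(q-1)$-th power of a non-zero element of $\FF_q[X]$ changes neither the sign nor almost all $\lambda_\qfrak$. So we may assume that $\Theta=c\prod_j(x_j-X)$ lies in $B[X]$. Then $\lambda_\qfrak=c^{\deg\qfrak}\chi_\bx(\qfrak)$. If $c=1$, then $\bx$ is integral, and we apply Theorem \ref{main} to $(\theta,x_1,\dots,x_r)$.

Conversely, suppose that the $\tau$-sheaf is modular. By Proposition \ref{necprop} and multiplicativity, there are tuples $\mathbf y,\mathbf y'$ and a non-zero $\mathfrak a\in A$ such that $c^{\deg a}\chi_{\mathbf y}(a)=\chi_{\mathbf y'}(a)$ for all monic $a$ prime to $\mathfrak a$. Reduce modulo a maximal ideal of the finitely generated domain $\FF_q[c,\mathbf y,\mathbf y']$. The residue field is finite, so some non-zero $\mathfrak b\in A$ vanishes at the images of all entries of $\mathbf y$ and $\mathbf y'$. There are monic $a\equiv1\pmod{\mathfrak{ab}}$ of every large degree, and so $c$ reduces to $1$. As this holds for every maximal ideal, $c=1$.
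\end{proof}

\begin{corollary}\label{fieldcor}
Let $q\geq4$. Every finite extension $K'\subset\overline K$ of $K$ is generated over $K$ by the eigenvalues, away from the level, of a double cuspidal eigenform.
\end{corollary}
\begin{proof}
Since $[K:K^p]=p$, the extension is simple. Write $K'=K(x)$, with $x$ integral over $A$ and transcendental over $\FF_q$. Apply Theorem \ref{main} to $\bx=(x)$. The eigenvalues lie in $K'$, and the field which they generate contains $a(x)$ for all monic $a$ prime to $\nfrak$. Taking $a=1+\nfrak$ and $a=1+\theta\nfrak$ shows that it contains $x$.
\end{proof}

\begin{corollary}\label{smallq}
Let $q=2$ or $3$, and let $\bx$ be an integral tuple. Let $\operatorname{N}$ be the norm from $\FF_{q^2}[\theta]$ to $A$. There is a cuspidal eigenform for $\FF_{q^2}[\theta]$ whose eigenvalue at almost every monic prime $\mathfrak Q$ is $\mathfrak Q\,\chi_\bx(\operatorname{N}\mathfrak Q)$.
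\end{corollary}
\begin{proof}
We have $(\operatorname{N}\mathfrak Q)(x)=\mathfrak Q(x)\,\mathfrak Q(x^{1/q})^q$. So $\chi_\bx\circ\operatorname{N}$ is the character of an integral tuple, and Theorem \ref{main} applies with $q^2$ in place of $q$.
\end{proof}

\end{document}
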